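\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\mathcal L_{\eps}}
\newcommand{\LT}{\mathcal L_0}
\newcommand{\Pe}{\mathcal P_{\eps}}
\newcommand{\PT}{\mathcal P_0}
\newcommand{\De}{\mathcal D_{\eps}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\bp}{\mathbf p}
\newcommand{\bB}{\mathbf B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\var}{var}

\begin{document}
\title[Escape rates and metastability under general noise]{Escape Rates and Metastability under General Noise: Higher Dimensions, Neutral Points and Several Time Scales}
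\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify limits of stationary densities of metastable maps under i.i.d.\ perturbations with an arbitrary noise space. For piecewise expanding maps in any dimension we obtain an effective Markov chain, with no condition on critical orbits or on the boundaries of the components. For interval maps, possibly with neutral fixed points, we show that the measures of the holes determine the weights, whatever their orders of magnitude, if there are two components or if the boundary points are fixed. An example shows that this can fail otherwise. We also find the escape rate through random holes at a periodic point for every distribution of the holes.
\end{abstract}
\maketitle

\section{Introduction}
A metastable system appears when a map with several invariant regions is perturbed so that small \textit{holes} connect the regions. Each region then behaves like an open system, and one expects the escape rates to determine how the invariant density is shared among them. First order formulae for escape rates are due to Keller and Liverani \cite{KL}. For expanding interval maps with two components, Gonz\'alez-Tokman, Hunt and Wright \cite{GHW} proved that the weights are inversely proportional to the measures of the holes. Dolgopyat and Wright \cite{DW} obtained a limiting Markov chain, and deterministic intermittent maps were treated in \cite{BV1}.

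Bahsoun and Vaienti \cite{BV} gave random versions of \cite{KL} and \cite{GHW}. Their escape rate formula at a periodic point requires the holes to be almost deterministic, and their metastability theorem requires a finite noise space. They proposed two further problems: higher dimensions, and non-uniformly expanding maps with noise. Since then Gonz\'alez-Tokman and Peters \cite{GP1,GP2} have obtained quenched results for several components, based on the first order terms of the hole sizes. Marcondes and Vaienti \cite{MV} have treated absolutely continuous noise for which the probability of changing component in one step is small uniformly in the starting point. Kom\'alovics and B\'alint \cite{KB} have studied a different mechanism, in which a metastable state shrinks to a point. All of these works are one-dimensional.

\bigskip

In this paper we first find the escape rate at a periodic point for an arbitrary distribution of the holes. It is given by the Keller--Liverani formula, with the hole replaced by a union of independent rescaled copies of itself. Other computations for random targets can be found in \cite{CFVY} and, in the quenched setting, in \cite{AFGV}.

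In the second part we study metastability for an arbitrary noise space and in any dimension. A uniform Lasota--Yorke inequality turns out to be enough to produce an effective Markov chain. The no-return and boundary conditions of \cite{GHW,BV} serve only to identify its rates with the measures of the holes.

In the third part we return to the interval and allow neutral fixed points and holes of unrelated orders of magnitude. If the boundaries between the components are fixed points, the Markov chain built from the measures of the holes describes the stationary density with a vanishing \textit{relative} error. One would like to have this for discontinuous boundaries too, since \cite{GHW,BV} allow them. There we prove $L^1$ convergence for two components and disprove it for three. In our example the predicted limit is $\frac23\rho_1+\frac13\rho_3$, while the invariant densities accumulate on both $\rho_1$ and $\rho_3$.

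The balance of fluxes through the holes is taken from \cite{GHW,BV}, and the use of inducing from \cite{BV1}. We replace the analysis of the jumps of the stationary density, which was the obstacle in \cite{BV}, by Lemma \ref{local}.

\bigskip

Section \ref{Open} deals with escape rates (Theorem \ref{escape}). Section \ref{Meta} deals with metastability in any dimension (Theorem \ref{effective}). Section \ref{Multi} deals with neutral points and several time scales (Theorem \ref{main} and Proposition \ref{counter}).

\section{Escape Rates for Arbitrary Random Holes}\label{Open}
\subsection{Notation}
We write $I=[0,1]$ and $m$ for Lebesgue measure. For each $\eps>0$, $(\Omega_\eps,\theta_\eps)$ is an arbitrary probability space, $(\omega_k)$ is an i.i.d.\ sequence with law $\theta_\eps$, and $\E$ is the expectation. Everything depends measurably on $\omega$. Constants $C,c>0$ do not depend on $\eps$, $\omega$ or $n$. We always take $\eps$ small, and $o(1)$ refers to $\eps\to0$.

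\subsection{The map and the random holes}
We work in the setting of \cite[Section 2]{BV}.

\noindent{\bf (O1)} $T:I\to I$ has finitely many branches, $C^2$ up to their endpoints, and $\inf|T'|>1$. It has a unique absolutely continuous invariant probability measure (acim) $\mu=\rho m$, which is mixing, and $\inf\rho>0$.

\noindent{\bf (O2)} $z\in(0,1)$ has minimal period $p$, $T$ is $C^1$ near the orbit of $z$, and $\rho$ is continuous at $z$. We put $\lambda=(T^p)'(z)$.

\noindent{\bf (O3)} The holes are intervals with $z\in H_\omega\subseteq H_\eps$, where $m(H_\eps)\to0$, and $\Delta_\eps:=\E\mu(H_\omega)>0$.

Let $w(x)=\theta_\eps\{\omega:x\in H_\omega\}$ and let $\LT$ be the transfer operator of $T$. The operator of the open system is $f\mapsto\LT((1-w)f)$. We denote its leading eigenvalue on $BV$ by $e_\eps$.

\subsection{Statement of the main result of section \ref{Open}}
\begin{theorem}\label{escape}
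Under {\bf (O1)}--{\bf (O3)},
$$\frac{1-e_\eps}{\Delta_\eps}=\Big(1-\frac1{|\lambda|}\Big)\frac{\E\, m\big(\bigcup_{j\ge0}\lambda^{-j}(H_{\omega_j}-z)\big)}{\E\, m(H_{\omega_0})}+o(1).$$
\end{theorem}

\begin{remark}
Let $H_\omega=[z-\eps\omega,z+\eps\omega]$, where $\omega\in[0,1]$ has a fixed law. The limit is $(1-|\lambda|^{-1})\E(\sup_j|\lambda|^{-j}\omega_j)/\E\omega$. It equals the classical value $1-|\lambda|^{-1}$ exactly when $\operatorname{ess\,sup}\omega\le|\lambda|\operatorname{ess\,inf}\omega$. Thus condition {\bf (C)} of \cite{BV} is not necessary, but it cannot simply be omitted. The position of $z$ in the hole also matters when $\lambda<0$: the deterministic hole $[z,z+\eps]$ gives $1-\lambda^{-2}$.
\end{remark}

\subsection{Proof of Theorem \ref{escape}}
Put
$$q_{k,\eps}=\frac1{\Delta_\eps}\int w\cdot\prod_{j=1}^k(1-w\circ T^j)\cdot w\circ T^{k+1}\,d\mu\in[0,1].$$
We use \cite[Theorem 2.1]{KL}, whose hypotheses are checked in \cite[Section 2]{BV} without condition {\bf (C)}: if $q_{k,\eps}\to q_k$ for every $k$ along a sequence $\eps\to0$, then $(1-e_\eps)/\Delta_\eps\to1-\sum_{k\ge0}q_k$ along it. Every sequence has such a subsequence, so we may assume that the $q_k$ exist.

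Fix $K$. For small $\eps$, $w\circ T^j$ vanishes on $H_\eps$ if $j\le Kp$ is not a multiple of $p$. Telescoping gives
$$1-\sum_{k<Kp}q_{k,\eps}=\frac1{\Delta_\eps}\int w\prod_{j=1}^{K}(1-w\circ T^{pj})\,d\mu .$$
The local inverse of $T^{pj}$ at $z$ maps $H_\omega$ onto an interval which differs from $z+\lambda^{-j}(H_\omega-z)$ by a set of measure $o(1)m(H_\omega)$, uniformly in $\omega$. With $v(x)=w(z+x)$, the continuity of $\rho$ at $z$ therefore shows that the right hand side equals
$$\frac{\int v(x)\prod_{j=1}^K(1-v(\lambda^jx))\,dx}{\int v\,dx}+o(1).$$
Replacing $K$ by $\infty$ changes this quotient by at most $\sum_{j>K}|\lambda|^{-j}$.

Let $\psi(x)=1-\prod_{j\ge0}(1-v(\lambda^jx))$. This is the probability that $x$ lies in the union in the theorem. We have
$$v(x)\prod_{j\ge1}(1-v(\lambda^jx))=\psi(x)-\psi(\lambda x),$$
whose integral is $(1-|\lambda|^{-1})\int\psi\,dx$. Since $\int v\,dx=\E\,m(H_\omega)$, the theorem follows on letting $K\to\infty$. \qed

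\section{Metastability in Any Dimension}\label{Meta}
\subsection{The initial system}
Let $M\subset\mathbb R^d$ be a compact domain with piecewise smooth boundary. We fix a Banach space $(\bB,\|\cdot\|)$, dense in $L^1(M)$, such that
\begin{enumerate}
\item[(i)] $\|f\|_\infty\le C\|f\|$, and the closed unit ball of $\bB$ is compact in $L^1$;
\item[(ii)] each $f\in\bB$ is an $L^1$ limit of functions $g$, continuous on $M$, with $\|g\|\le C\|f\|$.
\end{enumerate}
For $d=1$ one can take $BV$, normed by the variation of the extension by zero to $\mathbb R$. For any $d$ one can take the quasi-H\"older space of \cite{Sa}. In both cases (ii) follows by mollifying and restricting to $M$.

\noindent{\bf (A1)} Finitely many disjoint open sets $D_k\subset M$ with $m(\partial D_k)=0$ cover $M$ up to a null set. On $D_k$ the map $T:M\to M$ agrees with a $C^1$ diffeomorphism $T_k$ defined on a neighbourhood of $\overline{D_k}$.

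\noindent{\bf (A2)} There is a measurable partition $M=M_1\cup\dots\cup M_N$ with $TM_i\subseteq M_i$ mod $0$, and $M_i$ carries exactly one acim $\mu_i=\rho_im$.

The \textit{postcritical set} is $\cS=\bigcup_n\cS_n$, where the compact null sets $\cS_n$ are given by
$$\cS_0=\emptyset,\qquad \cS_{n+1}=\bigcup_kT_k\big(\partial D_k\cup(\cS_n\cap\overline{D_k})\big).$$

\subsection{Random perturbations and random holes}
To $\omega\in\Omega_\eps$ we attach a map $T_\omega:M\to M$ as in {\bf (A1)}, with domains $D_{k,\omega}$, branches $T_{k,\omega}$ and transfer operator $\mathcal L_\omega$. Random orbits are given by $x_n=T_{\omega_n}x_{n-1}$. We put $\Le=\E\mathcal L_\omega$, and write $\LT$ for the transfer operator of $T$.

\noindent{\bf (B1)} There is $\gamma\in(0,1)$ such that $\|\Le^nf\|\le C\gamma^n\|f\|+C\|f\|_1$ for all $n$, all $f\in\bB$ and all small $\eps\ge0$.

\noindent{\bf (B2)} Uniformly in $\omega\in\Omega_\eps$, $T_{k,\omega}\to T_k$ in $C^1$ on a fixed neighbourhood of $\overline{D_k}$, and $D_{k,\omega}\triangle D_k$ lies within distance $o(1)$ of $\partial D_k$.

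Condition {\bf (B1)} is the usual uniform Lasota--Yorke inequality. For $d=1$ it follows from {\bf (B2)} when the domains are intervals, $\inf|T'|>2$ and the second derivatives are uniformly bounded \cite{LY}. Sufficient conditions for $d>1$ are given in \cite{Sa}.

We denote by $\rho_\eps$ any probability density with $\Le\rho_\eps=\rho_\eps$. Uniqueness is not assumed. For $i\ne j$ let
$$H_{ij,\omega}=M_i\cap T_\omega^{-1}M_j,\qquad w_{ij}(x)=\theta_\eps\{\omega:x\in H_{ij,\omega}\},$$
$$h_{ij}=\E\,m(H_{ij,\omega}),\qquad r_{ij}=\E\,\mu_i(H_{ij,\omega}).$$
Put $w=\sum_{i\ne j}w_{ij}$ and $h_\eps=\sum_{i\ne j}h_{ij}$. A \textit{generator} is a matrix with nonnegative off-diagonal entries and zero row sums. Let $R(\eps)$ be the generator with off-diagonal entries $r_{ij}$.

Fix a scale $s_\eps>0$ with $s_\eps\to0$ and $h_\eps\le Cs_\eps$, and define the generators
$$G^{(n)}_{ij}(\eps)=\frac1{ns_\eps}\Big(\int_{M_j}\Le^n\rho_i\,dm-\delta_{ij}\Big).$$
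We will see that they are bounded. Hence every sequence $\eps\to0$ has a subsequence along which the following holds.

\noindent{\bf (E)} For each $n$ the limit $G^{(n)}=\lim_{\eps\to0}G^{(n)}(\eps)$ exists.

The next condition replaces the no-return and boundary conditions of \cite{BV}. It is assumed only where stated.

\noindent{\bf (H)} Every weak limit point of the measures $\nu_\eps=s_\eps^{-1}w\,m$ gives zero mass to $\cS$.

\subsection{Statement of the main result of section \ref{Meta}}
\begin{theorem}\label{effective}
Assume {\bf (A1)}, {\bf (A2)}, {\bf (B1)} and {\bf (B2)}.
\begin{enumerate}
\item Under {\bf (E)} the limit $G=\lim_nG^{(n)}$ exists, and:
\begin{enumerate}
\item If $x_0$ has a fixed absolutely continuous law, the index of the component containing $x_{\lfloor t/s_\eps\rfloor}$ converges, in finite-dimensional distributions, to the Markov chain with generator $G$.
\item The family $\rho_\eps$ is precompact in $L^1$, and each limit point is $\sum_i\pi_i\rho_i$ with $\pi G=0$. In particular $\rho_\eps$ converges if $G$ has a unique stationary probability vector.
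\end{enumerate}
\item Let $d=1$, with the $D_k$ intervals and the $M_i$ finite unions of intervals. Let $T_t$, $t\in\mathbb R^l$, be a family with $T_0=T$, whose branches are $C^1$ in $(t,x)$ and whose partition points are $C^1$ in $t$. Suppose that the random maps are $T_{\eps\omega}$, where $\omega$ is bounded and has a fixed law. Then $h_\eps\le C\eps$, and {\bf (E)} holds with $s_\eps=\eps$.
\item If {\bf (H)} holds and $R(\eps)/s_\eps\to R_0$, then {\rm (a)} and {\rm (b)} hold with $G=R_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{two}
Let $N=2$. If {\bf (H)} holds with $s_\eps=h_\eps>0$, and $r_{12}+r_{21}\ge ch_\eps$, then
$$\Big\|\rho_\eps-\frac{r_{21}\rho_1+r_{12}\rho_2}{r_{12}+r_{21}}\Big\|_1\to0 .$$
\end{corollary}

\begin{remark}
In \cite{BV} the holes shrink to finitely many points outside $\cS$, near which the densities are bounded below. So Corollary \ref{two} extends the metastability theorem of \cite{BV} to every noise space and every dimension. (The $C^1$ convergence in {\bf (B2)} follows there from the convergence of the maps and the uniform bound on second derivatives used in the proofs.) For $d>1$ the holes may meet $\cS$. For instance, {\bf (H)} holds if they lie within $O(s_\eps)$ of a compact smooth hypersurface which meets $\cS$ in a set of zero area.
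\end{remark}

\begin{remark}
Without {\bf (H)} the measures of the holes can give the wrong answer. Let $M_1=[0,b]$ and $M_2=(b,1]$, where $T$ is smooth near $b$, $T(b)=b$ and $T'(b)=\lambda>1$. Assume that the other preimages of $b$ avoid $\cS$, and take $T_{\eps\omega}=T+\eps\omega$.

Start from $\mu_1$. At each step $k$, points arrive from those preimages at $b-\eps y$, $y>0$, before the noise is added, with limiting density $(1-\lambda^{-1})\rho_1(b-)$. Such a point is in $M_2$ at time $n$ when $y<\sum_{l=0}^{n-k}\lambda^{-l}\omega_{k+l}+o(1)$. Points starting near $b$ contribute $O(1/n)$ to $G^{(n)}$. With $\Xi=(1-\lambda^{-1})\sum_{l\ge0}\lambda^{-l}\omega_l$ this gives
$$G_{12}=\rho_1(b-)\,\E\,\Xi^+,\qquad G_{21}=\rho_2(b+)\,\E\,\Xi^- .$$
The measures of the holes give the same expressions with $\omega$ in place of $\Xi$. The two ratios differ if $\rho_1(b-)\rho_2(b+)>0$, $\omega$ takes both signs and $\E\omega\ne0$. The same random series appears in the formula of \cite{KL} for the second eigenvalue.
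\end{remark}

\subsection{Technical lemmas and the proof of Theorem \ref{effective}}
\begin{lemma}\label{local}
Let $K\subset M\setminus\cS_n$ be compact.
\begin{enumerate}
\item If $g$ is continuous on $M$, then $\Le^ng\to\LT^ng$ uniformly on $K$. Moreover $\Le f\to\LT f$ in $L^1$ for every $f\in L^1$, and so $h_\eps\to0$.
\item If $\|f_\eps\|\le1$ and $f_\eps\to f$ in $L^1$, then
$$\limsup_{\eps\to0}\|\Le^nf_\eps-\LT^nf\|_{L^\infty(K)}\le C\gamma^n,$$
with $C$ independent of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We prove the first claim by induction, together with the continuity of $\LT^ng$ off $\cS_n$. Let $K$ miss $\cS_{n+1}$. It is at positive distance from $T_k\partial D_k$. By {\bf (B2)}, the compact set $K_k=K\cap T_kD_k$ therefore equals $K\cap T_{k,\omega}D_{k,\omega}$ for small $\eps$. On $K$ we have
$$\Le^{n+1}g=\E\sum_k\one_{K_k}\cdot\frac{\Le^ng}{|\det DT_{k,\omega}|}\circ T_{k,\omega}^{-1}.$$
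On $K_k$ the inverse branches and their Jacobians converge uniformly, and the inverse branches take values in a fixed compact subset of $D_k\setminus\cS_n$. This gives the induction step.

Since $m(\cS_1)=0$, bounded convergence gives $\Le g\to\LT g$ in $L^1$. This extends to all $f\in L^1$ because the operators are contractions. Finally $h_{ij}=\int_{M_j}\Le\one_{M_i}\,dm\to0$.

(2) Choose a continuous $g$ with $\|g\|\le C$ and $\|g-f\|_1\le\gamma^n$. By (i) and {\bf (B1)},
$$\|\Le^n(f_\eps-g)\|_\infty+\|\LT^n(f-g)\|_\infty\le C\gamma^n+o(1).$$
Now apply (1) to $g$.
\end{proof}

Let $\bp(f)$ be the row vector $(\int_{M_i}f\,dm)_i$. Put $\Pi f=\sum_i\bp_i(f)\rho_i$ and $A_{n,\eps}=\frac1n\sum_{k<n}\Le^k$.

\begin{lemma}\label{average}
We have $\|\rho_\eps\|\le C$ and $\|\rho_i\|\le C$. Moreover
$$\kappa_n:=\limsup_{\eps\to0}\ \sup_{\|f\|\le1}\|A_{n,\eps}(f-\Pi f)\|\to0\quad\text{as }n\to\infty.$$
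\end{lemma}
\begin{proof}
If $g\in\bB$ and $\|g-\rho_\eps\|_1\le\delta\le1$, then $\|\Le^ng-\rho_\eps\|_1\le\delta$, and $\|\Le^ng\|\le C$ for large $n$. Balls of $\bB$ are closed in $L^1$, so $\|\rho_\eps\|\le C$. The same applies to $\rho_i$.

For $f\in\bB$ the sequence $A_{n,0}f$ is precompact in $L^1$. Its limit points are fixed by $\LT$ and have mass vector $\bp(f)$. Positive and negative parts of fixed functions are fixed, so by {\bf (A2)} the only limit point is $\Pi f$. By compactness,
$$\delta_n:=\sup_{\|f\|\le1}\|A_{n,0}(f-\Pi f)\|_1\to0.$$
Let $g=f-\Pi f$ with $\|f\|\le1$. By {\bf (B1)}, $\|A_{n,\eps}g-\Le^kA_{n,\eps}g\|\le Ck/n$, and so
$$\|A_{n,\eps}g\|\le Ck/n+C\gamma^k+C\|A_{n,\eps}g\|_1 .$$
The convergence $\Le\to\LT$ is uniform on compact subsets of $L^1$. Hence $\kappa_n\le C(k/n+\gamma^k+\delta_n)$. Take $k=\lfloor\sqrt n\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
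Let $\Phi(f)=\bp(\Le f)-\bp(f)$. Its $j$th entry is $\sum_{i\ne j}\int(w_{ij}-w_{ji})f\,dm$. Thus, in the $\ell^1$ norm,
\begin{equation}\label{flux}
|\Phi(f)|\le2\int w|f|\,dm\le Cs_\eps\|f\|.
\end{equation}
The $i$th row of $G^{(n)}(\eps)$ is $s_\eps^{-1}\Phi(A_{n,\eps}\rho_i)$, so these matrices are bounded. For fixed $n$ and $f$ in a bounded subset of $\bB$, Lemma \ref{average} and \eqref{flux} give
\begin{equation}\label{step}
\frac{\bp(\Le^nf)-\bp(f)}{ns_\eps}=\frac{\Phi(A_{n,\eps}f)}{s_\eps}=\bp(f)G^{(n)}(\eps)+O(\kappa_n)+o(1).
\end{equation}

(1) Average \eqref{step} over $f=\Le^{kn}\rho_i$, $0\le k<l$, and let $\eps\to0$. Since $\bp(f)\to\bp(\rho_i)$, we get $|G^{(nl)}-G^{(n)}|\le C\kappa_n$. Hence $|G^{(n)}-G^{(l)}|\le C(\kappa_n+\kappa_l)$. So $G$ exists, and it may replace $G^{(n)}(\eps)$ in \eqref{step}.

The $\rho_\eps$ are bounded in $\bB$. Each limit point is fixed by $\LT$, so it has the form $\sum\pi_i\rho_i$. Taking $f=\rho_\eps$ in \eqref{step} gives $|\pi G|\le C\kappa_n$ for every $n$. This proves (b).

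For $f\in\bB$, the vectors $y_k=\bp(\Le^{kn}f)$ satisfy
$$y_{k+1}=y_k(\mathrm{Id}+ns_\eps G)+ns_\eps\big(O(\kappa_n)+o(1)\big).$$
The matrix $\mathrm{Id}+ns_\eps G$ is stochastic for small $\eps$, so the errors at most add up. If $kns_\eps\to t$, then $y_k=\bp(f)e^{tG}+O(t\kappa_n)+o(1)$. By \eqref{flux}, $n$ further iterates change $\bp$ by $o(1)$. As $n$ is arbitrary,
\begin{equation}\label{semigroup}
\bp(\Le^{k_\eps}f)\to\bp(f)e^{tG}\quad\text{whenever }k_\eps s_\eps\to t .
\end{equation}
By density and contraction, \eqref{semigroup} holds uniformly for $f$ in any compact subset of $L^1$. By {\bf (B1)}, the images of such a set under all the operators $\one_{M_i}\Le^k$ again form a precompact set. The finite-dimensional distributions are the integrals of $\one_{M_{i_l}}\Le^{k_l}\cdots\one_{M_{i_1}}\Le^{k_1}f$. So (a) follows from \eqref{semigroup} by induction on $l$.

(2) Extend the branches to diffeomorphisms of $\mathbb R$, jointly $C^1$ in $(t,x)$. Fix $\omega_1,\dots,\omega_n$. The points $x_0$ which follow a given sequence of $n$ branches and end in a given interval of $M_j$ form an interval, possibly empty. Its endpoints are a maximum and a minimum of finitely many $C^1$ functions of $\eps$. Since $\rho_i$ has a version with one-sided limits everywhere,\footnote{This is clear for $\bB=BV$. In general, by (ii) and {\bf (B1)}, $\rho_i$ is an $L^\infty$ limit of functions $\LT^ng$ with $g$ continuous, and these have one-sided limits.} the distribution function of $\mu_i$ is Lipschitz and has one-sided derivatives. So the $\mu_i$-measure of this interval is right differentiable at $\eps=0$, and it is Lipschitz in $\eps$ uniformly in the $\omega_k$. Summing over the intervals and using dominated convergence gives {\bf (E)}. The same argument with $n=1$ and $m|_{M_i}$ gives $h_\eps\le C\eps$.

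(3) Pass to a subsequence along which {\bf (E)} holds and $\nu_\eps$ converges. It suffices to show that $G=R_0$. By {\bf (H)}, $\cS_k$ has neighbourhoods $O$ with $\limsup\nu_\eps(O)$ arbitrarily small. The functions $\Le^k\rho_i$ are uniformly bounded, so Lemma \ref{local} gives
$$\limsup_{\eps\to0}\int|\Le^k\rho_i-\rho_i|\,d\nu_\eps\le C\gamma^k .$$
The $i$th row of $R(\eps)$ is $\Phi(\rho_i)$. Thus \eqref{flux} yields $|G^{(n)}-R_0|\le C/n$.
\end{proof}

Corollary \ref{two} follows from (3). Indeed, every limit point of $R(\eps)/h_\eps$ is a nonzero $2\times2$ generator. Its unique stationary probability vector is the corresponding limit of $(r_{21},r_{12})/(r_{12}+r_{21})$.

\section{Neutral Fixed Points and Holes of Different Orders}\label{Multi}
Theorem \ref{effective} sees only the largest holes, and {\bf (B1)} excludes neutral fixed points. We now remove both restrictions for interval maps.

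\subsection{The initial system and its perturbations}
Let $I=M_1\cup\dots\cup M_N$, where each $M_i$ is a finite union of nondegenerate intervals and $TM_i\subseteq M_i$ mod $0$. Let $\cB$ be the set of points where two different $M_i$ meet. Let $\cF$ be a finite, possibly empty, set of fixed points of $T$. The maps $T$ and $T_\omega$ have the same finite number of monotone branches, and the points of $\cB\cup\cF$ are partition points for all of them. We keep the notation $\cS$, $w_{ij}$, $w$, $h_{ij}$, $h_\eps$, $r_{ij}$ and $R(\eps)$. The norm $\|\cdot\|$ is now that of $BV$.

\noindent{\bf (C1)} Each $q\in\cF$ lies in an interval $U_q$, open in $I$, whose closure contains no other partition point. The set $T\overline{U_q}$ meets neither $\cB\setminus\{q\}$ nor any other $\overline{U_{q'}}$. We identify each \textit{side} of $q$ in $U_q$ with $[0,a)$, using the distance to $q$ as coordinate. On each side, the maps $S=T$ and $S=T_\omega$ are $C^1$ and satisfy
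$$S'\ge1,\qquad S(x)\ge x+cx^{1+\alpha}$$
for a fixed $\alpha>0$. Either they are all convex on that side, or they all satisfy $S(0)=0$, $S'\ge1+c$ and $|S''|\le C$. If $q\notin\{0,1\}$ we require $S(0)=0$ in both cases.

\noindent{\bf (C2)} Outside every neighbourhood of $\cF$, conditions {\bf (A1)} and {\bf (B2)} hold and the second derivatives are uniformly bounded. With $U=\bigcup_qU_q$ and $Y=I\setminus U$, we have $\inf_Y|T'|>2$.

\noindent{\bf (C3)} Up to a factor, $M_i$ carries exactly one nonzero $T$-invariant density $\rho_i$ which is integrable on $Y$. We put $\mu_i=\rho_im$.

\noindent{\bf (C4)} Each $b\in\cB$ either belongs to $\cF$ or satisfies $T(b\pm)\notin\cB$. The set of infinitesimal holes,
$$H_0=\{x\notin\cB:\ T(x-)\in\cB\text{ or }T(x+)\in\cB\},$$
is disjoint from $\cS$, and $\rho_i\ge c$ near $H_0\cap M_i$.

The maps of \cite{BV} correspond to $N=2$ and $\cF\subseteq\cB=\{b\}$, and any $\alpha<1$ will do for them. Condition {\bf (C1)} also allows a branch $x+c_\omega x^{1+\alpha_\omega}+\delta_\omega$ at $0$, with a random exponent and additive noise $\delta_\omega\ge0$.

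In this section a stationary density is a nonzero, a.e.\ finite solution $\rho_\eps\ge0$ of $\Le\rho_\eps=\rho_\eps$ which is integrable on $Y$. We will see that $\rho_\eps$ and $\rho_i$ are integrable on $I$ if $\alpha<1$. In that case we normalize them to have integral one.

\subsection{Statement of the main result of section \ref{Multi}}
\begin{theorem}\label{main}
Assume {\bf (C1)}--{\bf (C4)}, and suppose that $R(\eps)$ has a unique stationary probability vector $\pi^\eps$. Let $\rho_\eps$ be any stationary density.
\begin{enumerate}
\item If $\cB\subseteq\cF$, there are $c_\eps>0$ such that for every $i$
$$\int_{Y\cap M_i}|\rho_\eps-c_\eps\pi_i^\eps\rho_i|\,dm\le o(1)\,c_\eps\pi_i^\eps .$$
If $\alpha<1$ one can take $c_\eps=1$.
\item If $\alpha<1$, and if $\cB\subseteq\cF$ or $N=2$, then
$$\Big\|\rho_\eps-\sum_{i=1}^N\pi_i^\eps\rho_i\Big\|_1\to0 .$$
\end{enumerate}
\end{theorem}

No relation between the sizes of the $r_{ij}$ is assumed, and $\pi^\eps$ need not converge. Part (2) is false if $N=3$ and $\cB\not\subseteq\cF$, even without randomness. For convenience we give the example on $[0,3]$.

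\begin{proposition}\label{counter}
On $M_i=[i-1,i)$, $i=1,2,3$, let $T(x)=i-1+\{4x+\frac12\}$, where $\{\cdot\}$ is the fractional part. Let
$$T_\eps=T+\eps^3\one_{[0,\frac18)}+\eps\one_{[1,\frac98)}-2\eps\one_{[\frac{15}8,2)}-\eps^3\one_{[\frac{23}8,3)} .$$
Then {\bf (C1)}--{\bf (C4)} hold with $\cF=\emptyset$ and $\rho_i=\one_{M_i}$, and $\pi^\eps\to(\frac23,0,\frac13)$. However, $\rho_\eps\to\rho_1$ along $\eps=\frac38 4^{-k}$, and $\rho_\eps\to\rho_3$ along $\eps=\frac3{16}4^{-k}$. For large $k$ these maps have a unique acim.
\end{proposition}

The example also shows that, even for polynomial families, the convergence in Theorem \ref{effective}(1b) can fail when $G$ has several stationary vectors.

\subsection{Technical lemmas}
Shrinking the $U_q$ slightly, we may assume that the outer endpoints $a$ of the sides are not in $\cS$, and that their $T$-orbits avoid $H_0$ and the partition points. Only countably many choices are excluded.

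By {\bf (C1)}, an orbit which enters a side stays there until it reaches $Y$, and it does not change component meanwhile. In particular $U$ contains no holes. An accumulation point of holes as $\eps\to0$ has a one-sided image in $\cB$. By {\bf (C4)}, the set $W_\eps=\{w>0\}\subset Y$ therefore lies within distance $o(1)$ of $H_0$. Hence
\begin{equation}\label{positive}
h_\eps\to0,\qquad r_{ij}\ge ch_{ij}.
\end{equation}

Fix a side $[0,a)$ and a sequence $S_1,S_2,\dots$ of our maps, and put $\Psi_n=S_n\circ\dots\circ S_1$. The points which leave the side at time $n$ form an interval $Z_n=[z_n,z_{n-1})$, where $z_0=a$. Let
$$\xi_n=\sup_{Z_n}\frac1{\Psi_n'}+\var_{Z_n}\frac1{\Psi_n'},\qquad\zeta_n=(n+1)^{-1/\alpha},$$
with $\xi_n=0$ if $Z_n$ is empty.

\begin{lemma}\label{excursion}
Uniformly in the sequence of maps:
\begin{enumerate}
\item $z_n\le C\zeta_n$;
\item if $z_{n+1}>0$, then $\xi_n\le C(z_n-z_{n+1})$;
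\item for each $n_0$, and $\eps$ small depending on $n_0$, $\sum_{n>n_0}\xi_n\le C\zeta_{n_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By monotonicity, $z_n$ is at most the $n$th preimage of $a$ under $x+cx^{1+\alpha}$. This gives (1).

If $z_{n+1}>0$, then $\Psi_n$ maps $[z_{n+1},z_n]$ onto $[S_{n+1}^{-1}a,a]$, whose length is at least $c$. So $1/\Psi_n'(y)\le C(z_n-z_{n+1})$ for some $y\le z_n$. In the convex case $1/\Psi_n'$ is nonincreasing on $[0,z_{n-1})$. In the other case $\log\Psi_n'$ has variation at most $C$ there, since the successive images of this interval have geometrically increasing lengths. In both cases $\xi_n\le C/\Psi_n'(y)$, which proves (2).

In (3), the terms covered by (2) sum to at most $Cz_{n_0}$. At most two nonzero terms remain, and only in the convex case. Consider such an $n>n_0$. Since $S'\ge1$, on $Z_n$ the derivative $\Psi_n'$ is at least the derivative of the last $n_0$ maps, taken at a point of the set $Z_{n_0}$ of the shifted sequence. For small $\eps$ every sequence has $z_{n_0+1}>0$, because this is true for $T$. So (1) and (2) give $\xi_n\le2\sup_{Z_n}1/\Psi_n'\le C\zeta_{n_0}$.
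\end{proof}

For $f\in L^1(Y)$ and $\eps\ge0$ define
$$\Pe f=\sum_{k\ge0}\one_Y\Le(\one_U\Le)^kf .$$
This is the expectation of the transfer operator of the random first return map to $Y$. It is positive and preserves integrals.

\begin{lemma}\label{induced}
There is $\gamma\in(0,1)$ such that the following hold.
\begin{enumerate}
\item $\|\Pe f\|\le\gamma\|f\|+C\|f\|_1$ for small $\eps\ge0$, and $\Pe f\to\PT f$ in $L^1$ for every $f\in L^1(Y)$.
\item If $\|f_\eps\|\le1$ and $f_\eps\to f$ in $L^1(Y)$, then
$$\limsup_{\eps\to0}\|\Pe^nf_\eps-\PT^nf\|_{L^\infty(W_\eps)}\le C\gamma^n.$$
\item If $\cB\subseteq\cF$ and $i\ne j$, then $\|\one_{M_j}\Pe(\one_{M_i}f)\|\le Ch_{ij}\|f\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Pe=\Pe'+\Pe''$, where $\Pe'$ collects the return times at most $n_0+1$. Let $D$ be one of the finitely many branch intervals of $T_\omega|_Y$. For any interval $J\subseteq D$, the function $u=\mathcal L_\omega(\one_Jf)$ satisfies $\|u\|\le C\|f\|$. Its part on $Z_n$ returns to $Y$ as a function of norm
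\begin{equation}\label{piece}
\big\|(\one_{Z_n}u/\Psi_n')\circ\Psi_n^{-1}\big\|\le C\xi_n\|f\|.
\end{equation}
By Lemma \ref{excursion}, $\|\Pe''\|\le C\zeta_{n_0}$ for small $\eps\ge0$.

The branches of $\Pe'$ are obtained by cutting the intervals $D$ at the preimages of the points $z_0,\dots,z_{n_0}$ of the various sides. For $T$, none of these points is the image of an endpoint of $D$. For partition points this is because $a\notin\cS$, and for endpoints of $U$ it follows from {\bf (C1)}. Thus, for fixed $n_0$, these branches converge in the sense of {\bf (B2)}. Their lengths are bounded below, their second derivatives are bounded, and their slopes are at least some $\beta>2$ independent of $n_0$. The estimate of \cite{LY}, applied to each branch, gives
$$\|\Pe'f\|\le\frac2\beta\|f\|+C(n_0)\|f\|_1 .$$
Fixing $n_0$ large proves the inequality in (1).

Now let $n_0$ be arbitrary. The proof of Lemma \ref{local}(1) applies to $\Pe'$, since it uses only the convergence of the branches. The exceptional set for $(\Pe')^n$ is finite, and consists of points of $\cS$ and of the $T$-orbits of the endpoints $a$. It therefore misses $H_0$. So, for continuous $g$, $(\Pe')^ng-(\PT')^ng$ tends to zero in $L^1$ and uniformly on $W_\eps$. Also $\|\Pe^n-(\Pe')^n\|\le C(n)\zeta_{n_0}$ for small $\eps\ge0$. Letting $n_0\to\infty$, we get the same convergence for $\Pe^ng-\PT^ng$. This completes (1), and (2) follows exactly as Lemma \ref{local}(2) did.

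For (3), each $T_\omega D$ with $D\subset M_i$ is an interval close to $TD\subset\overline{M_i}$. Hence $H_{ij,\omega}$ consists of a bounded number of intervals $J$. Since $\cB\subseteq\cF$, each is mapped onto an initial segment $[0,t]$ of a side lying in $M_j$, with $t\le Cm(J)$. All maps fix the origin of this side, so all its $z_n$ are positive. Lemma \ref{excursion}(2) gives
$$\sum_{n:\,z_n\le t}\xi_n\le Ct\le Cm(J).$$
Sum \eqref{piece} over these $n$ and over $J$, and take expectations.
\end{proof}

\begin{lemma}\label{pullback}
For $\eps\ge0$, restriction to $Y$ is a bijection between stationary densities $\rho$ and nonzero fixed points $f\ge0$ of $\Pe$ in $L^1(Y)$. We have $\|f\|\le C\|f\|_1$ and
\begin{equation}\label{series}
\rho=\sum_{k\ge0}(\one_U\Le)^kf,\qquad\|(\one_U\Le)^kf\|_1\le C\zeta_k\|f\|_1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\tilde\rho$ denote the series. If $\Pe f=f$, then $\Le\tilde\rho=\Pe f+\tilde\rho-f=\tilde\rho$. Conversely, let $\rho$ be stationary and $f=\one_Y\rho$. Iterating $\rho=f+\one_U\Le\rho$ gives $\rho\ge\tilde\rho$, hence $f\ge\Pe f$. The integrals agree, so $f=\Pe f$. Then $\rho-\tilde\rho\ge0$ is invariant and supported in $U$. It vanishes, because almost every point leaves $U$.

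The bound on $\|f\|$ follows from Lemma \ref{induced}(1), as in Lemma \ref{average}. Finally $\|\Le f\|_\infty\le C\|f\|_\infty$, and Lemma \ref{excursion}(1) bounds the measure of the points which remain in $U$ for $k-1$ further steps. This gives the last estimate.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It suffices to show that every sequence $\eps\to0$ has a subsequence along which the conclusions hold, with $c_\eps=\sum_ip_i$ and $p_i$ as below. Put
$$f=\one_Y\rho_\eps,\quad f_i=\one_{M_i}f,\quad\varphi_i=\one_Y\rho_i,\quad p_i=\frac{\|f_i\|_1}{\|\varphi_i\|_1},\quad v_i=\|f_i\| .$$
For $i\ne j$ the flux from $M_i$ to $M_j$ is
$$F_{ij}=\int w_{ij}f\,dm=\int_{M_j}\Pe f_i\,dm.$$
Since $\Pe f=f$,
\begin{equation}\label{balance}
\sum_{j\ne i}F_{ji}=\sum_{j\ne i}F_{ij}\le h_\eps v_i .
\end{equation}

In Steps 1--3 we assume $\cB\subseteq\cF$. Let $\De=\sum_i\one_{M_i}\Pe\one_{M_i}$. By Lemma \ref{induced}(3), $\|\Pe-\De\|\le Ch_\eps$. So parts (1) and (2) of that lemma hold with $\De$ in place of $\Pe$, after increasing $\gamma$ slightly. We have
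\begin{equation}\label{source}
f_i=\De f_i+u_i,\qquad u_i\ge0,\qquad\|u_i\|_1\le h_\eps v_i,\qquad\|u_i\|\le C\sum_{j\ne i}h_{ji}v_j .
\end{equation}
The Lasota--Yorke inequality then gives
\begin{equation}\label{apriori}
v_i\le Cp_i+C\sum_{j\ne i}h_{ji}v_j .
\end{equation}
The difficulty is that $p_i$ may be much smaller than the other $p_j$, so that the incoming density $u_i$ could dominate $f_i$ in norm. Passing to a subsequence, each index $i$ is either \textit{regular}, meaning $v_i\le Cp_i$, or \textit{irregular}, meaning $v_i>0$ and $p_i=o(v_i)$. We may also assume that each $p_i$ is always zero or always positive, and that the order of the $v_i$ is constant.

\smallskip
\noindent\textit{Step 1: the flux out of a regular component.} Let $j$ be regular with $p_j>0$, and let $g_\eps=f_j/p_j$. These functions are bounded in $BV$, and $\|g_\eps-\De g_\eps\|_1\to0$ by \eqref{source}. Their limit points are fixed by $\PT$, so $g_\eps\to\varphi_j$ in $L^1$ by {\bf (C3)} and Lemma \ref{pullback}. Lemma \ref{induced}(2) gives
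\begin{equation}\label{onholes}
\limsup_{\eps\to0}\|\De^ng_\eps-\varphi_j\|_{L^\infty(W_\eps)}\le C\gamma^n .
\end{equation}
As $u_j\ge0$, we have $g_\eps\ge\De^ng_\eps$ for every $n$. Thus $g_\eps\ge\varphi_j-o(1)$ on $W_\eps$. By \eqref{positive},
\begin{equation}\label{lower}
F_{ji}\ge p_j(r_{ji}-o(1)h_{ji})\ge c\,h_{ji}v_j\qquad(i\ne j).
\end{equation}
This is trivially true if $p_j=0$.

\smallskip
\noindent\textit{Step 2: all components are regular.} Otherwise, let $i$ be the irregular index with the largest $v_i$. In \eqref{apriori}, the irregular $j$ contribute at most $Ch_\eps v_i$. By \eqref{lower} and \eqref{balance}, the regular $j$ contribute at most $C\sum_{j\ne i}F_{ji}\le Ch_\eps v_i$. Hence $v_i=o(v_i)$, a contradiction.

\smallskip
\noindent\textit{Step 3: the weights.} Now \eqref{lower} holds for all $j$. With \eqref{source} and \eqref{balance} it gives
$$\|u_i\|\le C\sum_{j\ne i}F_{ji}\le Ch_\eps p_i .$$
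So $f_i-\De^nf_i=\sum_{k<n}\De^ku_i$ has norm at most $o(1)p_i$ for each fixed $n$. By \eqref{onholes}, $|f_i-p_i\varphi_i|\le o(1)p_i$ on $W_\eps$. Using \eqref{positive} we can write
$$F_{ij}=p_i\tilde r_{ij},\qquad\tilde r_{ij}=(1+o(1))r_{ij}.$$
By \eqref{balance}, $(p_i)$ is stationary for the rates $\tilde r_{ij}$.

The two sets of rates have the same positive entries. So they have the same unique closed class, and both stationary vectors vanish outside it. On this class we apply the Markov chain tree theorem \cite[Chapter 6, Lemma 3.1]{FW}: the stationary weight of $i$ is proportional to the sum, over spanning trees directed towards $i$, of the products of the rates along the edges. Each product changes by a factor $1+o(1)$. Therefore $p_i=(1+o(1))c_\eps\pi_i^\eps$. Since $\|f_i-p_i\varphi_i\|_1\le o(1)p_i$ by Step 1, the estimate in (1) follows.

\smallskip
\noindent\textit{Step 4: two components.} Let $N=2$, with either kind of boundary point. The functions $f/c_\eps$ are bounded in $BV$. Along a subsequence they converge in $L^1$ to a fixed point of $\PT$, so
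$$\|f-p_1\varphi_1-p_2\varphi_2\|_1=o(c_\eps).$$
Since $f=\Pe^nf$, Lemma \ref{induced}(2) gives the same estimate in $L^\infty(W_\eps)$. By \eqref{balance} and \eqref{positive},
$$p_1r_{12}-p_2r_{21}=o(c_\eps)(r_{12}+r_{21}).$$
This says that $p_i/c_\eps-\pi_i^\eps\to0$.

\smallskip
\noindent\textit{Step 5: from $Y$ to $I$.} In both cases we have shown that $f/c_\eps-\sum_i\pi_i^\eps\varphi_i\to0$ in $L^1$. By {\bf (C2)} and the proof of Lemma \ref{local}(1), applied to continuous functions vanishing near $\cF$, we have $\Le\to\LT$ strongly in $L^1(I)$. If $\alpha<1$, then $\sum\zeta_k<\infty$. Dominated convergence in \eqref{series} gives
$$\Big\|\rho_\eps/c_\eps-\sum_i\pi_i^\eps\rho_i\Big\|_1\to0 .$$
Integrating, we find $c_\eps\to1$. This proves (2) and the last assertion of (1). \qed

\subsection{Proof of Proposition \ref{counter}}
On each $M_i$ the map $T$ is conjugate by a rotation to $4x$ mod $1$, so $\rho_i=\one_{M_i}$. The set $\cS$ consists of multiples of $\frac12$, the set $H_0$ consists of odd multiples of $\frac18$, and $T(b\pm)=b\pm\frac12$ for $b=1,2$. So {\bf (C1)}--{\bf (C4)} hold, as do the assumptions of section \ref{Meta}, including {\bf (H)} with $s_\eps=\eps$. The nonzero rates are
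$$r_{12}=r_{32}=\eps^3/4,\qquad r_{21}=\eps/2,\qquad r_{23}=\eps/4,$$
which gives $\pi^\eps\to(\frac23,0,\frac13)$.

Let $\sum\pi_i\rho_i$ be a limit point of invariant densities. Theorem \ref{effective}(3) gives $\pi_2=0$. Up to endpoints, $H_{21}=(\frac{15}8,\frac{15}8+\frac\eps2)$ and $H_{23}=(\frac98-\frac\eps4,\frac98)$. Also $T_\eps(\frac32+y)=\frac32+4y$ for $|y|<\frac18$, and every one-sided neighbourhood of $\frac32$ has an iterate covering $(1,2)$.

Let $\eps=\frac384^{-k}$ with $k$ large. A point leaving $M_1$ lands at $1+y$ with $0\le y<\eps^3$. Its next iterates are $\frac32+4^l(\eps+4y)$, $0\le l\le k$. The last of them is $\frac{15}8+4^{k+1}y$, and it lies in $H_{21}$ because $4^{k+1}\eps^3=\frac32\eps^2$. So the point returns to $M_1$. Hence no orbit goes from $M_1$ to $M_3$.

On the other hand, $T_\eps H_{32}$ is a left neighbourhood of $2$, and
$$2-\ \mapsto\ \tfrac32-2\eps\ \mapsto\dots\mapsto\ \tfrac32-4^{k-1}\cdot2\eps=\tfrac{21}{16}\ \mapsto\ \tfrac74\ \mapsto\ \tfrac32 .$$
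So an iterate of $H_{32}$ covers $H_{21}$. A subset of $H_{32}$ of positive Lebesgue measure thus reaches $M_1$, and never returns to $M_3$. By Poincar\'e recurrence, $\rho_\eps$ vanishes on this subset. But $H_{32}$ shrinks to $\frac{23}8\notin\cS$, so Lemma \ref{local}(2) shows that $\rho_\eps\to\pi_3$ uniformly on $H_{32}$. Hence $\pi_3=0$ and $\rho_\eps\to\rho_1$.

For $\eps=\frac3{16}4^{-k}$ the roles are exchanged. A point $2-y$ with $0<y\le\eps^3$ reaches $\frac98-4^{k+1}y\in H_{23}$, while
$$1+\ \mapsto\ \tfrac32+\eps\ \mapsto\dots\mapsto\ \tfrac32+4^k\eps=\tfrac{27}{16}\ \mapsto\ \tfrac54\ \mapsto\ \tfrac32 .$$
The same argument gives $\rho_\eps\to\rho_3$.

These limits hold for every choice of invariant densities. Two distinct acims would yield two mutually singular ones, and these cannot both be close to the same $\rho_i$. So the acim is unique for large $k$. \qed

\section{Discussion}
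Theorems \ref{effective} and \ref{main} address the two extensions of the metastability theorem proposed in \cite{BV}, and they also show when the measures of the holes are the correct rates. What matters is whether mass which has just crossed a boundary spreads out before it meets another hole. A fixed boundary point forces it to do so; this is the content of Lemma \ref{induced}(3). In Proposition \ref{counter} the mass travels as a short interval for about $\log(1/\eps)$ steps and then falls entirely into a hole. This is invisible on the scale of the largest holes, but it decides the stationary density.

Our results concern annealed i.i.d.\ perturbations and absolutely continuous initial laws. They do not contain the quenched theorems of \cite{GP1,GP2}, or the convergence from individual starting points in \cite{MV}. We have not treated several time scales in higher dimensions, or noise which carries orbits across a neutral point in both directions.

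\end{document}
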